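\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\prj}{\operatorname{pr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}
\pagestyle{plain}
\title{Bounding Complete Subvarieties of Configuration Spaces using Hodge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Gounelas and Ottem asked for the largest dimension of a complete subvariety of the space of $n$ distinct points on a smooth projective variety of dimension $d$. For $d\geq 3$ we determine it for all $n\geq 3$ on very general complete intersections of Hodge level at least three. We determine it for large $n$ on every smooth complete intersection with $d\equiv 2,3 \pmod 4$ and on every regular threefold of Picard number one. In these cases a product of disjoint subvarieties is optimal. In each dimension $d\equiv 1\pmod 4$ we show that intersections of two quadrics admit larger families for every $n$.
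\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective variety $X$ of dimension $d$ and an integer $n\geq 2$. The \emph{configuration space} of $X$ is
\[
F(X,n)=\{(x_1,\dots,x_n)\in X^n : x_j\neq x_k \text{ for } j\neq k\}.
\]
A complete subvariety of $F(X,n)$ is a way of moving $n$ points over a compact parameter space so that they never collide. We write $m(X,n)$ for the largest dimension of such a subvariety.

When $X$ is a curve, Faber and Looijenga asked whether $F(X,3)$ contains a complete curve \cite[Question~11.2]{FL}. Chen, Gounelas and Ottem answered this by proving that $m(X,n)=1$ for every curve of genus at least $2$ and every $n$ \cite[Theorem~1.1]{CGO}. In \cite[Section~5]{CGO} they posed the problem of determining $m(X,n)$ in higher dimension. We study it for $d\geq 3$.

The basic examples are products of pairwise disjoint subvarieties of $X$. Write
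\[
d=2e+s \qquad\text{with } s\in\{1,2\},
\]
so that $e$ is the largest integer smaller than $d/2$. For even $d$, let $k(X)\in\{1,2,\dots,\infty\}$ be the supremum of the sizes of collections of pairwise disjoint subvarieties of dimension $d/2$. Products show that $m(X,n)$ is at least
\begin{equation}\label{product}
p(X,n):=\begin{cases} en & \text{if $d$ is odd,}\\ en+\min\{n,k(X)\} & \text{if $d$ is even.}\end{cases}
\end{equation}
In particular $m(X,n)\geq en+s-1$, which is the bound of \cite[Lemma~5.1]{CGO}.

One can sometimes do better by letting the factors of the product move. For a general cubic threefold, \cite[Proposition~5.8]{CGO} constructs a complete curve of pairs of disjoint lines, so that $m(X,2)>p(X,2)$. For $d\geq3$ the only upper bound we know of in the literature is \cite[Example~5.4]{CGO}, which computes $m(X,2)$ when $X$ has the Betti numbers of $\PP^d$.

We show that the possibility of such a motion is constrained by the Hodge structure of $X$ and by the residue of $d$ modulo $4$. Recall that the \emph{level} of a nonzero Hodge structure is the largest value of $|a-b|$ with $H^{a,b}\neq0$.

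\begin{tmnl} (Theorem~\ref{main}, Corollary~\ref{classes} and Proposition~\ref{quadrics})
Let $X$ be a smooth complete intersection of dimension $d\geq3$, and let $n\geq 3$. Then $m(X,n)$ equals $p(X,n)$ or $p(X,n)+1$. Moreover:
\begin{enumerate}
\item if $H^d(X,\QQ)$ has no sub-Hodge structure of level $s$, then $m(X,n)=p(X,n)$;
\item if $d\equiv 2,3\pmod 4$, then $m(X,n)=p(X,n)$ for all large $n$;
\item if $d\equiv1\pmod 4$ and $X$ is an intersection of two quadrics, then $m(X,n)=p(X,n)+1$ for all $n$.
\end{enumerate}
\end{tmnl}

Part (1) covers every very general complete intersection that is not Fano, and most of the Fano ones. Part (2) makes no genericity assumption, and it is a case of a theorem that also applies to all threefolds with Picard number one and $h^{1,0}=0$. It shows that the motion found on the cubic threefold cannot exist for many points.

The proof occupies Section~\ref{mainresult}. A complete subvariety of dimension larger than $p(X,n)$ produces many pairwise disjoint families of $e$-folds over a common $s$-dimensional base $T$. Integration along the fibers attaches to each family a vector of holomorphic $s$-forms on $T$. We use a single Hodge component of the class of the diagonal to compute the inner products of these vectors. When $d\equiv 2,3\pmod 4$ they make uniformly obtuse angles, so there cannot be many of them.

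Section~\ref{consequences} contains the applications, the construction in (3), and the cases that we leave open. For very general hypersurfaces of dimension at least $3$ and large $n$, these are five families, where our bounds differ by one. We do not settle the case $n=2$.

Our use of the diagonal generalizes two arguments in \cite{CGO}: Example~5.4 on fake projective spaces and Lemma~5.6 on K3 surfaces. The vanishing behind it is the one that underlies the Woods Hole fixed point formula \cite{AB}. Positivity and contractibility of the diagonal were studied in \cite{LO} and \cite{CG}. For curves, Chen and Salter bounded $n$ in terms of the genus of a complete curve in $F(X,n)$ \cite[Theorem~6.3]{CS}.

All varieties are irreducible and defined over $\CC$.

\section{Background}

From now on $X$ is smooth and projective of dimension $d=2e+s\geq3$, so that $e\geq1$. We fix a very ample class $h$ and set
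\[
\delta=\int_X h^d,\qquad u=d-e=e+s.
\]
Degrees of cycles on $X$ are taken with respect to $h$.

\subsection{Products and projections}\label{projections}

A general linear section of $X$ of dimension $e$ misses any given subvariety of dimension at most $d/2$. If $d$ is odd, we can therefore choose $n$ pairwise disjoint $e$-folds. If $d$ is even, we can first choose $\min\{n,k(X)\}$ pairwise disjoint subvarieties of dimension $e+1$ and then add $e$-folds. Taking the product gives
\begin{equation}\label{lower}
m(X,n)\geq p(X,n)\geq en+s-1.
\end{equation}

Let $Z\subset X^n$ be a subvariety with generic point $(x_1,\dots,x_n)$. Let $K_j\subset\CC(Z)$ be the field generated by the coordinates of $x_1,\dots,x_j$, with $K_0=\CC$. We order the factors successively so that $x_j$ has the largest transcendence degree over $K_{j-1}$ among $x_j,\dots,x_n$, and we put $a_j=\trdeg(K_j/K_{j-1})$. Then
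\begin{equation}\label{type}
d\geq a_1\geq a_2\geq\dots\geq a_n\geq0,\qquad \sum_j a_j=\dim Z,
\end{equation}
and $a_1$ is the largest of the dimensions of the projections $\prj_j(Z)\subset X$. We call $(a_1,\dots,a_n)$ a \emph{type} of $Z$.

We will use the following positivity criterion, which is the two-factor case of \cite[Theorem~A]{CCLMZ}. Let $V\subset\PP^M\times\PP^N$ be a subvariety, let $h_1,h_2$ be the hyperplane classes, and let $a,b\geq 0$ satisfy $a+b=\dim V$. Then
\begin{equation}\label{criterion}
\int_V h_1^ah_2^b>0 \iff a\leq\dim\prj_1(V)\ \text{ and }\ b\leq\dim\prj_2(V).
\end{equation}

\subsection{Hodge components of the diagonal}\label{diagonal}

Let $\Delta\subset X\times X$ be the diagonal. By the K\"unneth and Hodge decompositions we can write
\[
[\Delta]=\sum_{a,b}\Delta_{a,b},\qquad \Delta_{a,b}\in H^{a,b}(X)\otimes H^{d-a,d-b}(X).
\]
A $d$-cycle that avoids $\Delta$ pairs to zero with $[\Delta]$. In fact it satisfies one such equation for each value of $a$.

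\begin{lm}\label{vanishing}
Let $W$ be a $d$-cycle on $X\times X$ whose support is disjoint from $\Delta$. Then $\sum_b\int_W\Delta_{a,b}=0$ for every $a$.
\end{lm}
\begin{proof}
The class $[\Delta]\in H^d(X\times X,\Omega^d_{X\times X})$ comes from cohomology with supports in $\Delta$, so it restricts to zero in $H^d(F(X,2),\Omega^d)$. There is a decomposition of sheaves
\[
\Omega^d_{X\times X}=\bigoplus_a\Omega_X^a\boxtimes\Omega_X^{d-a},
\]
and the component of $[\Delta]$ in the cohomology of the $a$-th summand is $\sum_b\Delta_{a,b}$. Restriction to an open set respects this decomposition, so each of these components vanishes on $F(X,2)$. A resolution $\widetilde W$ of a component of $W$ maps to $F(X,2)$. Hence $\sum_b\Delta_{a,b}$ pulls back to zero in $H^d(\widetilde W,\Omega^d_{\widetilde W})$.
\end{proof}

We mostly use the case $a=u$. On $H^{u,e}(X)$ consider the Hermitian form
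\begin{equation}\label{hermitian}
\langle\alpha,\beta\rangle=(-1)^s\,\ii^{s^2}\int_X\alpha\wedge\overline\beta .
\end{equation}
Suppose that it is positive definite, and let $\alpha_1,\dots,\alpha_g$ be an orthonormal basis. Then
\begin{equation}\label{component}
\Delta_{u,e}=\ii^{s^2}\sum_{\nu=1}^g\alpha_\nu\otimes\overline{\alpha}_\nu .
\end{equation}
Indeed, $\Delta_{u,e}$ is determined by the requirement that its pairing with each $\overline\alpha_\mu\otimes\alpha_\nu$ be $\int_X\overline\alpha_\mu\wedge\alpha_\nu$. For $\mu\neq\nu$ this integral vanishes, and so does the pairing with the right hand side of \eqref{component}. For $\mu=\nu$ the latter pairing is
\[
(-1)^d\,\ii^{s^2}\int_X\alpha_\nu\wedge\overline\alpha_\nu\cdot\int_X\overline\alpha_\nu\wedge\alpha_\nu=\int_X\overline\alpha_\nu\wedge\alpha_\nu,
\]
because $d\equiv s\pmod 2$.

\subsection{The hypotheses on $X$}\label{hypotheses}

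\begin{df}\label{conditions}
We say that $X$ is of \emph{Lefschetz type} if $b_j(X)=b_j(\PP^d)$ for all $j\neq d$. We also consider two further conditions.
\begin{enumerate}
\item[(A)] The class of every $e$-dimensional subvariety of $X$ lies in $\QQ h^u$. If $d$ is even, then in addition $H^{e+1,e}(X)=0$.
\item[(B)] The form \eqref{hermitian} is positive definite. (This includes the case $H^{u,e}(X)=0$.)
\end{enumerate}
\end{df}

Smooth complete intersections are of Lefschetz type by the hyperplane theorem. Under (A), a $u$-cycle $Y$ and an $e$-cycle $G$ satisfy
\begin{equation}\label{bezout}
Y\cdot G=\frac{\deg Y\,\deg G}{\delta}.
\end{equation}

\begin{lm}\label{examples}
A variety of Lefschetz type satisfies \textup{(A)}. It satisfies \textup{(B)} if $d\equiv2,3\pmod 4$. A threefold with Picard number one and $h^{1,0}=0$ satisfies \textup{(A)} and \textup{(B)}.
\end{lm}
\begin{proof}
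The first claim holds because $2u\neq d$, and because $2e+1=d-1$ when $d$ is even. For the second, use the Lefschetz decomposition
\[
H^{u,e}(X)=\bigoplus_{j=0}^e h^{e-j}H^{j+s,j}_{\mathrm{prim}}(X).
\]
It is orthogonal for \eqref{hermitian}. By the Hodge--Riemann relations, the form $(-1)^j\ii^{s^2}\int_X\alpha\wedge\overline\alpha$ is positive on the $j$-th summand, so \eqref{hermitian} has sign $(-1)^{j+s}$ there. If $X$ is of Lefschetz type, only $j=e$ contributes, and $e+s$ is even exactly when $d\equiv2,3\pmod 4$.

For a threefold we have $e=s=1$. The summand $j=0$ vanishes if $h^{1,0}=0$, which gives (B). By hard Lefschetz and the theorem on $(1,1)$-classes, every curve class is $h$ times a rational divisor class, so Picard number one gives (A).
\end{proof}

\section{Main Result}\label{mainresult}

We now show that \eqref{lower} is an equality under the hypotheses of Section~\ref{hypotheses}.

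\begin{tm}\label{main}
Let $X$ be a smooth projective variety of dimension $d\geq 3$.
\begin{enumerate}
\item[(i)] Suppose that $X$ is of Lefschetz type, that $n\geq3$, and that $m(X,n)>p(X,n)$. Then $m(X,n)=p(X,n)+1=en+s$, and $H^d(X,\QQ)$ has a sub-Hodge structure of level $s$.
\item[(ii)] Suppose that $X$ satisfies \textup{(A)} and \textup{(B)}. Then $m(X,n)=p(X,n)$ for all sufficiently large $n$.
\end{enumerate}
\end{tm}

The proof rests on a sequence of lemmas. The first says that a subvariety larger than the products has a large projection.

\begin{lm}\label{large}
Let $Z\subset F(X,n)$ be a complete subvariety of type $(a_1,\dots,a_n)$. If $\dim Z>p(X,n)$, then $a_1\geq u$.
\end{lm}
\begin{proof}
Suppose that $a_1<u$. If $d$ is odd, then all $a_j\leq e$ and $\dim Z\leq en$. If $d$ is even, then all projections of $Z$ have dimension at most $e+1$. Suppose that $a_j=a_k=e+1$ with $j<k$. Then $\prj_{jk}(Z)$ has dimension at least $2e+2$, so it equals $\prj_j(Z)\times\prj_k(Z)$. The subvarieties $\prj_j(Z)$ and $\prj_k(Z)$ thus have dimension $e+1$ and are disjoint. At most $\min\{n,k(X)\}$ of the $a_j$ can therefore equal $e+1$, and again $\dim Z\leq p(X,n)$.
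\end{proof}

We will repeatedly use that a form of type $(a,b)$ on $X$ pulls back to zero under a morphism whose image has dimension less than $\max\{a,b\}$.

\begin{lm}\label{twoterms}
Assume \textup{(A)}. Let $W$ be a $d$-cycle on $X\times X$ whose support is disjoint from $\Delta$ and has both projections of dimension at most $u$. Then
\[
\int_W\Delta_{u,u}+\int_W\Delta_{u,e}=0.
\]
\end{lm}
\begin{proof}
Apply Lemma~\ref{vanishing} with $a=u$. The class $\Delta_{u,b}$ lies in $H^{u,b}\otimes H^{e,d-b}$, so its integral over $W$ vanishes if $b>u$ or $d-b>u$. This leaves $e\leq b\leq u$. The only intermediate value is $b=e+1$ for even $d$, and then $H^{e,d-b}=H^{e,e+1}=0$ by (A).
\end{proof}

It follows that a large projection on one factor forces a large projection on the other.

\begin{lm}\label{propagation}
Assume \textup{(A)}. Let $W\subset F(X,2)$ be a complete subvariety with $\dim W=d$ and $\dim\prj_1(W)=u$. Then $\dim\prj_2(W)\geq u$. If equality holds, $H^d(X,\QQ)$ has a sub-Hodge structure of level $s$.
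\end{lm}
\begin{proof}
We may suppose that $\dim\prj_2(W)\leq u$. Let $Y=\prj_1(W)$, and let $G\subset X$ be a general fiber of $W\to Y$, which has dimension $e$. For $\varphi\in H^{u,u}$ and $\psi\in H^{e,e}$, Fubini's theorem gives $\int_W\varphi\otimes\psi=\int_Y\varphi\int_G\psi$. Hence by \eqref{bezout}
\[
\int_W\Delta_{u,u}=\int_{Y\times G}[\Delta]=Y\cdot G>0.
\]
By Lemma~\ref{twoterms} there are $\alpha\in H^{u,e}$ and $\beta\in H^{e,u}$ with $\int_W\alpha\otimes\beta\neq0$. The class $\beta$ does not pull back to zero, so $\dim\prj_2(W)=u$.

Let $\Phi$ be the endomorphism of the Hodge structure $H^d(X,\QQ)$ defined by $\int_X\varphi\cup\Phi(\psi)=\int_W\varphi\otimes\psi$. We have just seen that $\Phi(H^{e,u})\neq0$. If $\max\{a,b\}>u$, then $\Phi(H^{a,b})$ pairs to zero with $H^{b,a}$ because $\dim Y=u$, and so it vanishes. The image of $\Phi$ therefore has level $u-e=s$.
\end{proof}

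We turn to families of $e$-folds. Let $T$ be a smooth projective variety of dimension $s$. We call a subvariety $A\subset T\times X$ a \emph{moving family} if it has dimension $u$, surjects onto $T$, and is generically finite over its image in $X$. Its general fiber over $T$ is an $e$-cycle $G_A$, and the numbers
\[
b(A)=\int_A h^u,\qquad c(A)=\deg G_A
\]
are both positive. The family defines a map
\[
A^*\colon H^{a,b}(X)\to H^{a-e,b-e}(T),\qquad A^*\varphi=\prj_{T*}\bigl([A]\cup\prj_X^*\varphi\bigr).
\]
In particular $A^*$ sends $H^{u,e}(X)$ to $H^{s,0}(T)$. We give the latter space the positive definite inner product $(\omega,\omega')=\ii^{s^2}\int_T\omega\wedge\overline{\omega'}$.

The next estimate is a Cauchy--Schwarz argument of the kind used to bound the action of a correspondence on $H^{a,b}$ by its dynamical degrees, see \cite{Dinh}.

\begin{lm}\label{estimate}
For each $\alpha\in H^{u,e}(X)$ there is a constant $C_\alpha$ such that
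\[
\|A^*\alpha\|^2\leq C_\alpha\, b(A)\,c(A)
\]
for every $T$ and every moving family $A\subset T\times X$.
\end{lm}
\begin{proof}
Fix a K\"ahler form $\kappa$ in the class $h$, and a closed form of type $(u,e)$ representing $\alpha$, which we also call $\alpha$. The constants below depend only on these two forms. Let $\widetilde A$ be a resolution of $A$, with maps $\pi\colon\widetilde A\to T$ and $q\colon\widetilde A\to X$. The current $\pi_*q^*\alpha$ is closed of type $(s,0)$, so it is a holomorphic form, and it represents $A^*\alpha$. Over the dense open set $T^\circ$ where $\pi$ is smooth, it is given by integration along the fibers.

Choose local coordinates $t_1,\dots,t_s$ on $T^\circ$, and complete them by $z_1,\dots,z_e$ to local coordinates on $\widetilde A$. Put
\[
\xi=dq(\partial_{z_1}\wedge\dots\wedge\partial_{z_e}),\qquad
\zeta=dq(\partial_{t_1}\wedge\dots\wedge\partial_{t_s})\wedge\xi .
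\]
The coefficient of $dt\wedge dz\wedge d\overline z$ in $q^*\alpha$ is $\alpha(\zeta,\overline\xi)$. Since $X$ is compact, its absolute value is at most $C_1|\zeta||\xi|$, where the norms are those induced by $\kappa$. Up to universal constants, $|\xi|^2$ is the density of $q^*\kappa^e$ on the fibers of $\pi$, and $|\zeta|^2$ is the density of $q^*\kappa^u$ on $\widetilde A$.

Write $A^*\alpha=\phi(t)\,dt_1\wedge\dots\wedge dt_s$. The Cauchy--Schwarz inequality on the fiber over $t$ gives
\[
|\phi(t)|^2\leq C_2\int_{\pi^{-1}(t)}|\xi|^2\cdot\int_{\pi^{-1}(t)}|\zeta|^2
= C_3\,c(A)\int_{\pi^{-1}(t)}|\zeta|^2 .
\]
In other words, $\ii^{s^2}A^*\alpha\wedge\overline{A^*\alpha}\leq C_\alpha\,c(A)\,\pi_*q^*\kappa^u$ on $T^\circ$. Integrating over $T^\circ$ proves the lemma.
\end{proof}

The following lemma is the heart of the argument. The bound in it does not depend on $T$ or on the degrees of the families.

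\begin{lm}\label{obtuse}
Assume \textup{(A)} and \textup{(B)}. There is a number $r_0$, depending only on $(X,h)$, such that no product $T\times X$ contains more than $r_0$ pairwise disjoint moving families.
\end{lm}
\begin{proof}
Let $A_1,\dots,A_r\subset T\times X$ be pairwise disjoint moving families, and put $b_j=b(A_j)$ and $c_j=c(A_j)$. With the orthonormal basis of Section~\ref{diagonal}, define
\[
v_j=\frac1{c_j}\bigl(A_j^*\alpha_1,\dots,A_j^*\alpha_g\bigr)\in H^{s,0}(T)^{\oplus g}.
\]

Fix $j\neq k$. Pull back $A_j$ and $A_k$ to $T\times X\times X$ along the two projections to $T\times X$. Both pullbacks have codimension $u$, so their intersection product is represented by a cycle of dimension $2d+s-2u=d$ supported on $A_j\times_TA_k$. Let $W$ be its pushforward to $X\times X$. The support of $W$ misses $\Delta$ because $A_j\cap A_k=\emptyset$, and both of its projections have dimension at most $u$. Thus Lemma~\ref{twoterms} applies to $W$.

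By the projection formula,
\[
\int_W\varphi\otimes\psi=\int_TA_j^*\varphi\cup A_k^*\psi .
\]
For $\varphi\in H^{u,u}$ and $\psi\in H^{e,e}$ the right hand side is $\int_{A_j}\varphi\int_{G_{A_k}}\psi$. Using \eqref{bezout} we obtain
\[
\int_W\Delta_{u,u}=\prj_{X*}[A_j]\cdot G_{A_k}=\frac{b_jc_k}{\delta}.
\]
Formula~\eqref{component} gives $\int_W\Delta_{u,e}=c_jc_k\,(v_j,v_k)$. Lemma~\ref{twoterms} now reads
\begin{equation}\label{angles}
(v_j,v_k)=-\frac{b_j}{\delta c_j}\qquad(j\neq k).
\end{equation}
These inner products are real, hence symmetric in $j$ and $k$. The positive number $\beta=b_j/c_j$ is therefore independent of $j$.

Let $C=\sum_\nu C_{\alpha_\nu}$. Lemma~\ref{estimate} gives $\|v_j\|^2\leq C\beta$, and together with \eqref{angles} this yields
\[
0\leq\|v_1+\dots+v_r\|^2\leq rC\beta-r(r-1)\frac{\beta}{\delta}.
\]
We can take $r_0=C\delta+1$.
\end{proof}

It remains to extract disjoint moving families from a complete subvariety.

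\begin{lm}\label{extract}
Assume \textup{(A)}. Let $r\geq1$ and $n\geq d(dr+1)$. If $m(X,n)>p(X,n)$, then some product $T\times X$ contains $r$ pairwise disjoint moving families.
\end{lm}
\begin{proof}
Let $Z\subset F(X,n)$ be complete with $\dim Z>p(X,n)$, and let $(a_1,\dots,a_n)$ be a type of $Z$. We keep the notation of Section~\ref{projections}. By Lemma~\ref{large} we have $a_1\geq u$.

We first find many independent coordinates. Let $N$ be the number of indices with $a_j\geq e$. Then $en\leq\dim Z\leq Nd+n(e-1)$, so $N\geq n/d\geq dr+1$. The sequence $a_2,\dots,a_N$ is nonincreasing and takes at most $d$ values. Hence there are $l\geq1$ and $a\geq e$ with $a_{l+1}=\dots=a_{l+r}=a$. For $1\leq j\leq r$, the choice of ordering gives
\[
a=a_{l+j}\leq\trdeg\bigl(K_l(x_{l+j})/K_l\bigr)\leq a_{l+1}=a,
\]
while $K_{l+r}$ has transcendence degree $ra$ over $K_l$.

Let $\overline K$ be the algebraic closure of $K_l$ inside an algebraic closure of $\CC(Z)$, and let $V_j\subset X_{\overline K}$ be the Zariski closure of the point $x_{l+j}$. It has dimension $a$. The closure of $(x_{l+1},\dots,x_{l+r})$ has dimension $ra$, so it is all of $V_1\times\dots\times V_r$. Consequently
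\begin{equation}\label{inclusions}
V_j\times V_k\subset\prj_{l+j,\,l+k}(Z)_{\overline K}\quad(j\neq k),\qquad
\{x_1\}\times V_j\subset\prj_{1,\,l+j}(Z)_{\overline K}.
\end{equation}
We replace each $V_j$ by an $e$-dimensional subvariety of it, which preserves \eqref{inclusions}.

Next we spread out. The $V_j$ are defined over a finite extension $L$ of $K_l$, so they give $L$-points of the Hilbert scheme of $X$. Choose a smooth projective model $Y$ of $L$ on which these points, and also the point $x_1\in X(L)$, extend to morphisms. We obtain a morphism $f\colon Y\to X$ with $\dim f(Y)=a_1\geq u$, and subschemes $B_j\subset Y\times X$ that are flat over $Y$ of relative dimension $e$. Each $B_j$ is integral because its generic fiber is.

The scheme $B_j\times_YB_k$ is flat over $Y$, so its generic fiber is dense in it. For $j\neq k$, it follows from \eqref{inclusions} that its image in $X\times X$ lies in $\prj_{l+j,\,l+k}(Z)$. This set is closed and misses $\Delta$, because $Z$ is a complete subvariety of $F(X,n)$. Hence $B_j\cap B_k=\emptyset$. In the same way, each $B_j$ is disjoint from the graph of $f$.

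We claim that $\dim\prj_X(B_j)\geq u$. Choose a $u$-dimensional subvariety $Y'\subset Y$ on which $f$ is generically finite, and a component $B'$ of $B_j\times_YY'$. By flatness, $B'$ has dimension $d$ and dominates $Y'$. Its image under $(y,x)\mapsto(f(y),x)$ is a complete $d$-fold in $F(X,2)$ whose first projection has dimension $u$. Lemma~\ref{propagation} proves the claim.

Finally, let $\ell$ be a very ample class on $Y$, and let $T\subset Y$ be the intersection of $\dim Y-s$ general hyperplanes. Since $s\geq1$, Bertini's theorems \cite[Theorem~3.3.1]{Laz} show that $T$ is smooth and connected and that each $A_j=(B_j\times_YT)_{\mathrm{red}}$ is irreducible. It has dimension $u$ and surjects onto $T$. By the claim and \eqref{criterion},
\[
\int_{B_j}\ell^{\dim Y-s}h^u>0,
\]
so $A_j$ is generically finite over its image in $X$. Thus $A_1,\dots,A_r$ are pairwise disjoint moving families.
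\end{proof}

These lemmas combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
For (ii), choose an integer $r>r_0$. Lemmas~\ref{obtuse} and~\ref{extract} show that $m(X,n)\leq p(X,n)$ when $n\geq d(dr+1)$, and \eqref{lower} is the reverse inequality.

For (i), we first check that
\begin{equation}\label{pairs}
m(X,2)\leq d \qquad\text{if $X$ is of Lefschetz type.}
\end{equation}
Let $P\subset H^d(X,\QQ)$ be the primitive cohomology, and let $h_1,h_2$ be the two pullbacks of $h$ to $X\times X$. Then
\begin{equation}\label{lefdiag}
[\Delta]=\frac1\delta\sum_{a=0}^dh_1^ah_2^{d-a}+\Delta_P,\qquad\Delta_P\in P\otimes P,
\end{equation}
and $h_1\Delta_P=0$. If $W\subset F(X,2)$ were complete of dimension $d+t$ with $t\geq1$, we would have
\[
0=\delta\int_Wh_1^t\,[\Delta]=\sum_{a=0}^d\int_Wh_1^{a+t}h_2^{d-a}.
\]
All the terms are nonnegative, so all of them vanish. They include every nonzero monomial of degree $d+t$ in $h_1$ and $h_2$, which contradicts the ampleness of $h_1+h_2$. This proves \eqref{pairs}.

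Now let $n\geq3$, and let $Z\subset F(X,n)$ be complete of type $(a_1,\dots,a_n)$ with $\dim Z>p(X,n)$. Lemma~\ref{large} gives $a_1\geq u$. Applying \eqref{pairs} to $W=\prj_{12}(Z)$ gives $a_2\leq d-a_1$. By \eqref{lower} and \eqref{type},
\begin{align*}
en+s\leq p(X,n)+1\leq\dim Z&\leq a_1+(n-1)(d-a_1)\\
&=en+s-(n-2)(a_1-u).
\end{align*}
Equality must hold throughout, so $a_1=u$ and $a_2=e$. Thus $W$ has dimension $d$, its first projection has dimension $u$, and its second has dimension at most $a_1=u$. By Lemmas~\ref{examples} and~\ref{propagation}, $H^d(X,\QQ)$ has a sub-Hodge structure of level $s$.
\end{proof}

\begin{rmk}
The proof gives an explicit threshold in (ii) in terms of $d$, $\delta$ and the supremum norms of forms representing $\alpha_1,\dots,\alpha_g$. Some threshold is needed, by the cubic threefold example of \cite[Proposition~5.8]{CGO}. We do not know the optimal one.
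\end{rmk}

\section{Consequences}\label{consequences}

Theorem~\ref{main} determines $m(X,n)$ for several classes of varieties.

\begin{co}\label{classes}
Let $d\geq3$.
\begin{enumerate}
\item If $X$ is a very general complete intersection and $H^d(X,\QQ)$ has level at least $3$, then $m(X,n)=en+s-1$ for all $n\geq3$.
\item If $X$ is a smooth complete intersection and $d\equiv2,3\pmod 4$, then $m(X,n)=p(X,n)$ for all large $n$.
\item If $X$ is a smooth projective threefold with Picard number one and $h^{1,0}=0$, then $m(X,n)=n$ for all large $n$.
\end{enumerate}
\end{co}
\begin{proof}
Parts (2) and (3) follow from Lemma~\ref{examples} and Theorem~\ref{main}(ii). For (1) we use a standard consequence of big monodromy: the primitive cohomology $P$ of a very general complete intersection is a simple Hodge structure whenever its level is positive, see \cite[Section~4.4]{Deligne} and \cite[Section~10.3]{PS}. Every nonzero sub-Hodge structure of $H^d(X,\QQ)$ thus has level $0$ or level at least $3$, and Theorem~\ref{main}(i) gives $m(X,n)=p(X,n)$. If $d$ is even, $P$ contains no nonzero Hodge class. The class of a subvariety of dimension $d/2$ is then a positive multiple of $h^{d/2}$, so $k(X)=1$.
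\end{proof}

In (1) and (3) the maximum is attained through every point of $F(X,n)$, by \cite[Lemma~5.1]{CGO}. The hypothesis on the level in (1) holds whenever $X$ is not Fano, since then $h^{d,0}\neq0$.

For a hypersurface of degree $k\geq3$ the level is $d-2\lfloor(d+1)/k\rfloor$. Hence (1) applies except to cubics of dimension $3,4,5,6,8$, quartics of dimension $3,4$, and quintic fourfolds. Part (2) handles dimensions $3$ and $6$ for large $n$, and quadrics are covered by Theorem~\ref{main}(i). Among very general hypersurfaces this leaves the cubics of dimension $4$, $5$ and $8$, and the quartic and quintic fourfolds. For these we only know that $m(X,n)$ is $en+s-1$ or $en+s$.

One may wonder whether the congruence in (2) is an artifact of the proof. The following construction shows that the statement is false in every dimension $d\equiv1\pmod4$.

\begin{pr}\label{quadrics}
Let $e\geq2$ be even, and let $X\subset\PP^{2e+3}$ be a smooth intersection of two quadrics. Then $m(X,n)=en+1$ for all $n\geq2$.
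\end{pr}
\begin{proof}
Here $d=2e+1$, and the upper bound follows from Theorem~\ref{main}(i) and \eqref{pairs}. For the lower bound we construct a complete curve of $n$-tuples of disjoint $e$-planes. By Reid's theorem \cite{Reid}, see also \cite{Donagi}, the variety $J$ of $e$-planes in $X$ is isomorphic to an abelian variety of dimension $e+1$. We fix an origin and write $\Lambda_t$ for the plane corresponding to $t\in J$.

We begin with a dimension count that follows the linear algebra in \cite{Reid,Donagi}. For a fixed $\Lambda\in J$ and $0\leq k\leq e$ we claim that
\begin{equation}\label{incidence}
\dim\{\Lambda'\in J:\dim(\Lambda\cap\Lambda')\geq e-k\}\leq k .
\end{equation}
To see this, regard planes as vector subspaces of $\CC^{2e+4}$. Call $\Lambda''\in J$ a \emph{neighbor} of $\Lambda$ if both lie in a subspace $M$ of dimension $e+2$ that is isotropic for some quadric $Q$ of the pencil defining $X$.

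Since $X$ is smooth, each $Q$ has corank at most one and its kernel is not a point of $X$. So $\Lambda^{\perp_Q}/\Lambda$ is two-dimensional with nonzero induced form, and there are at most two choices of $M$ for each $Q$. By the Lefschetz theorem, the degree of an $(e+1)$-fold in $X$ is divisible by $4$, so $\PP(M)\not\subset X$. Then $\PP(M)\cap X$ is a quadric containing $\Lambda$, that is, a union $\Lambda\cup\Lambda''$ of two possibly equal hyperplanes of $\PP(M)$. The neighbors of $\Lambda$ therefore form a set of dimension at most one.

Suppose that $I=\Lambda\cap\Lambda'$ has codimension $k\geq1$ in $\Lambda$. Each $Q$ induces a pairing between $\Lambda/I$ and $\Lambda'/I$, and its determinant vanishes for some member of the pencil. For this member there is a vector $v\in\Lambda'\setminus I$ such that $M=\Lambda+\CC v$ is isotropic. The subspace $I+\CC v$ lies in $M$ and on $X$ but not in $\Lambda$, so it lies in the neighbor $\Lambda''$. Thus $\Lambda''\cap\Lambda'$ has codimension at most $k-1$ in $\Lambda'$. By induction, $\Lambda'$ is reached from $\Lambda$ by passing to a neighbor at most $k$ times. This proves \eqref{incidence}.

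It follows that the pairs of planes that meet have codimension at least one in $J\times J$, and that the pairs containing a common line have codimension at least two. Fix a smooth projective curve $T\subset J$ and a general point $(c_1,\dots,c_n)\in J^n$, and put
\[
A_j=\{(t,x)\in T\times X : x\in\Lambda_{t+c_j}\}.
\]
For $j\neq k$, the curve $\{(t+c_j,t+c_k):t\in T\}$ is a general translate of a fixed curve in $J\times J$. It therefore meets the first locus in finitely many points and avoids the second. Hence $A_j\cap A_k$ is finite. These subvarieties have complementary dimensions, so they are disjoint if $A_j\cdot A_k=0$. They are algebraically equivalent, so it suffices to show that $A=A_j$ has self-intersection zero.

Let $\mathcal Q$ be the pullback to $T$ of the tautological quotient bundle of rank $e+3$, and let $\sigma$ be its degree. On the $\PP^e$-bundle $A$ we have $\int_Ah^{e+1}=\int_Ah^ec_1(\mathcal Q)=\sigma$. The normal bundle $\mathcal N$ of $A$ in $T\times X$ fits in an exact sequence
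\[
0\to\mathcal N\to\mathcal Q\otimes\mathcal O(1)\to\mathcal O(2)^{\oplus2}\to0,
\]
so that
\[
c(\mathcal N)=\frac{(1+h)^{e+3}+c_1(\mathcal Q)(1+h)^{e+2}}{(1+2h)^2}.
\]
Thus $A^2=\sigma(\gamma_{e+1}+\gamma_e)$, where $\gamma_k$ is the coefficient of $h^k$ in $(1+h)^{k+2}/(1+2h)^2$. Writing this coefficient as a residue and substituting $h=x/(1-x)$, we find
\[
\sum_{k\geq0}\gamma_kx^k=\frac1{(1-x)(1+x)^2}=\frac{1-x}{(1-x^2)^2}.
\]
Since $e$ is even, $\gamma_{e+1}=-\gamma_e$ and $A^2=0$.

The $A_j$ are therefore pairwise disjoint, and the image of $A_1\times_T\dots\times_TA_n$ in $X^n$ is a complete subvariety of $F(X,n)$. It contains the infinitely many distinct products $\Lambda_{t+c_1}\times\dots\times\Lambda_{t+c_n}$ of dimension $en$, so its dimension is $en+1$.
\end{proof}

We end with the case $n=2$, where \eqref{lower} and \eqref{pairs} leave the two values $d-1$ and $d$. Our method does not decide between them, but it determines the class of a complete $d$-fold up to a scalar. Suppose that $X$ is of Lefschetz type and that every endomorphism of the Hodge structure $P$ is a rational scalar. If $W\subset F(X,2)$ is a complete $d$-fold, the component of $[W]$ in $P\otimes P$ is $\lambda\Delta_P$ for some $\lambda\in\QQ$. Lemma~\ref{vanishing} and Formula~\eqref{lefdiag} then give
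\[
\int_Wh_1^ah_2^{d-a}=(-1)^{d+1}\lambda\delta\cdot\dim P^{a,d-a}\qquad(0\leq a\leq d).
\]
The multidegrees of $W$ must be proportional to the primitive Hodge numbers of $X$.

\begin{thebibliography}{CCLMZ}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications}, Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem[CCLMZ]{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. \textbf{374} (2020), 107382.

\bibitem[CG]{CG} X.~Chen and F.~Gounelas, \emph{When is the diagonal contractible?}, Math. Z. \textbf{313} (2026), Paper No.~91.

\bibitem[CGO]{CGO} X.~Chen, F.~Gounelas and J.~C. Ottem, \emph{Complete subvarieties in configuration spaces}, arXiv:2612.46231.

\bibitem[CS]{CS} L.~Chen and N.~Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, Math. Z. \textbf{312} (2026), Paper No.~44.

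\bibitem[De]{Deligne} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Di]{Dinh} T.-C. Dinh, \emph{Suites d'applications m\'eromorphes multivalu\'ees et courants laminaires}, J. Geom. Anal. \textbf{15} (2005), 207--227.

\bibitem[Do]{Donagi} R.~Donagi, \emph{Group law on the intersection of two quadrics}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 217--239.

\bibitem[FL]{FL} C.~Faber and E.~Looijenga, \emph{Remarks on moduli of curves}, Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 23--45.

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Springer, 2004.

\bibitem[LO]{LO} B.~Lehmann and J.~C. Ottem, \emph{Positivity of the diagonal}, Adv. Math. \textbf{335} (2018), 664--695.

\bibitem[PS]{PS} C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

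\bibitem[Re]{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\end{thebibliography}

\end{document}
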